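# A short proof of the classification of K-polystable limits of Fano threefolds in family 3.10

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. A smooth Fano threefold in family 3.10 is the blow-up of a smooth quadric threefold along two disjoint smooth conics. A *K-polystable limit* of such threefolds is a K-polystable $\mathbb Q$-Fano variety that is the special fibre of a $\mathbb Q$-Gorenstein family over a smooth curve whose other fibres are smooth members of family 3.10.

**Theorem** (Cheltsov–Thompson [CT, Main Theorem]). *The K-polystable limits of smooth Fano threefolds in family 3.10 are exactly the complete intersections in $\mathbb P^1\times\mathbb P^1\times\mathbb P^4$ given by $u_1x=v_1y$, $u_2z=v_2t$ and one of the equations*

$$w^2+xy+zt=a(xt+yz)+b(xz+yt),\tag{$\beth$}$$

$$w^2+r(x+y)^2+r(z+t)^2=(2s+2)(xt+yz)+(2s-2)(xz+yt),\tag{$\aleph$}$$

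*where $(a,b)\in\mathbb C^2$ and $[r:s]\in\mathbb P^1$.*

**Previous work.** The smooth K-polystable members were found in [ACC+, §5.17]. The only proof of the full theorem that I know is the one in [CT]. Its core (§§4–5, about 25 pages) proves K-polystability in six cases, according to the singularities. It uses invariant class groups, cones of divisors, and many Zariski decompositions on threefolds and surfaces.

**What is new.** The contribution of this paper is a shorter proof. All the threefolds are double covers of one smooth toric threefold $W$, and their anticanonical bundles come from one line bundle $L$ on $W$. Two counts of monomials in $H^0(W,mL)$, independent of the parameters, replace all the volume computations. The remaining estimate comes from the fact that $W$ is a $\mathbb P^1$-bundle on whose fibres $L$ has degree one. The proof uses no Zariski decompositions, class groups, GIT or deformation theory. It assumes the K-stability of no member of the family.

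**Borrowed ideas.** The finite symmetry group and the parameter space $\mathbb P^1\times\mathbb P^1$ come from [CT, §3]. The double cover appears in [CT, §§4.3, 5.3] for two special members, and a referee's remark in §4.3 suggests using it for one of them. For a similar reduction in another family, see [Li]. Bounding stability thresholds by compatible bases, adjunction and barycentres of Okounkov bodies is due to Abban–Zhuang [AZ] and Fujita [Fu].

### General results used

Let $(W,\Delta)$ be a log Fano pair with $L=-(K_W+\Delta)$ Cartier, and put $R_m=H^0(W,mL)$. A basis $g_1,\dots,g_N$ of $R_m$ defines the *$m$-basis type divisor*
$$D=\frac1{mN}\sum_i\operatorname{div}(g_i).$$
For a divisorial valuation $v$, let $S_m(v)$ be the maximum of $v(D)$ over all such $D$. The maximum is attained by every basis *compatible* with the filtration defined by $v$, meaning that each step of the filtration is spanned by basis elements. The limit $S(v)=\lim S_m(v)$ exists [BJ]. Put $\beta(v)=A_{W,\Delta}(v)-S(v)$, where $A_{W,\Delta}$ is the log discrepancy.

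- **(F1)** If a reductive group $G$ acts on $(W,\Delta)$ and $\beta(v)>0$ for all $G$-invariant divisorial valuations $v$, then $(W,\Delta)$ is K-polystable [Zh, Corollary 4.14].
- **(F2)** A finite crepant Galois cover of a log Fano pair is K-polystable if and only if the pair is [LZ, Theorem 1.2].
- **(F3)** Any two filtrations of a finite-dimensional vector space have a common compatible basis [AZ, Lemma 3.1].
- **(F4)** (Inversion of adjunction [KM, Theorem 5.50].) Let $F$ be a smooth divisor in a smooth variety $Y$, and let $\Theta$ be an effective $\mathbb Q$-divisor not containing $F$. If $(F,\Theta|_F)$ is log canonical (lc), then $(Y,F+\Theta)$ is lc near $F$.
- **(F5)** K-semistability is open in $\mathbb Q$-Gorenstein families. The K-polystable $\mathbb Q$-Fano threefolds of degree $26$ are the closed points of a projective moduli scheme $M$. A $\mathbb Q$-Gorenstein family of K-semistable ones induces a morphism from its base to $M$. See [Xu].

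## 2. One family of double covers

Put $\mathbf x=(x_1,x_2)=(x+y,\,x-y)$ and $\mathbf y=(y_1,y_2)=(z+t,\,z-t)$. For a quadratic form $q(\mathbf x,\mathbf y)$, let
$$X_q=\{u_1x=v_1y,\ u_2z=v_2t,\ w^2+q=0\}\subset\mathbb P^1\times\mathbb P^1\times\mathbb P^4 .$$
The action of $\mathrm{GL}_2\times\mathrm{GL}_2$ on $(\mathbf x,\mathbf y)$ does not change the isomorphism class of $X_q$. Consider the forms
$$q=\sum_{i=1}^2\big(a_i(x_i^2+y_i^2)-2b_ix_iy_i\big),\qquad (a_i,b_i)\ne(0,0)\ \text{ for }i=1,2.\tag{1}$$
Rescaling $(x_i,y_i)$ shows that $X_q$ depends only on $([a_1:b_1],[a_2:b_2])\in\mathbb P^1\times\mathbb P^1$.

Equation $(\beth)$ has $(a_1,b_1)=\frac14(1,a+b)$ and $(a_2,b_2)=-\frac14(1,a-b)$. Equation $(\aleph)$ has $(a_1,b_1)=(r,s)$ and $(a_2,b_2)=(0,-1)$. Since the indices $1,2$ can be exchanged, *the threefolds in the Theorem are exactly the $X_q$ with $q$ as in (1).*

In the coordinates $x_i\pm y_i$, the form (1) is diagonal with coefficients $(a_i\mp b_i)/2$. In particular, it has rank at least $2$.

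Let $W$ be the blow-up of $\mathbb P^3$ along the lines $\{\mathbf x=0\}$ and $\{\mathbf y=0\}$, with exceptional divisors $E_1,E_2$ and hyperplane class $H$. We view $W^\circ=W\setminus(E_1\cup E_2)$ as an open subset of $\mathbb P^3$. The map
$$\pi=([\mathbf x],[\mathbf y])\colon W\to\mathbb P^1\times\mathbb P^1$$
is a $\mathbb P^1$-bundle. Its fibres are the strict transforms of the lines meeting both blown-up lines.

Forgetting $w$ makes $X_q$ a double cover of $W$, branched along the total transform $B\sim 2H$ of $\{q=0\}$. The ample class $-K_{X_q}=\mathcal O(1,1,1)$ is the pull-back of
$$L=-(K_W+\tfrac12B)=3H-E_1-E_2 .$$

The divisor $B$ is reduced and has multiplicity at most $2$ everywhere:

- If $(a_1,a_2)\neq(0,0)$, the quadric contains neither line, and $B|_{E_i}$ is the pull-back of a divisor of degree $2$ on the line.
- If $a_1=a_2=0$, then $B$ is the sum of $E_1$, $E_2$ and the strict transform of a smooth quadric.

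So every singularity of $X_q$ is analytically $w^2=\zeta^2+h(\xi,\eta)$ with $h\ne0$. It has a Du Val hyperplane section, hence is klt [KM, Theorem 5.50]. Thus $X_q$ is a $\mathbb Q$-Fano variety and $(W,\frac12B)$ is a log Fano pair. Writing $A=A_W$, we have
$$\beta(v)=A(v)-\tfrac12v(B)-S(v).$$
The function $S$ does not depend on $q$.

## 3. Two counts of monomials

The space $R_m$ is spanned by the monomials of degree $3m$ that have degree at least $m$ in each of $\mathbf x$ and $\mathbf y$.

Let $p\in W^\circ$. Using $\mathrm{GL}_2\times \mathrm{GL}_2$, move $p$ to the point $\mathbf x=\mathbf y=(1,0)$. Take local coordinates
$$\xi=x_2/x_1,\qquad \eta=y_2/y_1,\qquad \zeta=y_1/x_1-1,$$
so that $\pi=(\xi,\eta)$. After division by $x_1^{2m}y_1^m$, the monomials of $R_m$ become
$$\xi^i\eta^j(1+\zeta)^{e-m},\qquad \max(j,m)\le e\le 3m-\max(i,m),\tag{2}$$
where $e$ is the degree in $\mathbf y$. In particular,
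$$\text{every element of }R_m\text{ has degree at most }m\text{ in }\zeta.\tag{3}$$

The local equation $f=q/x_1^2$ of $B$ has degree at most $2$ in $\zeta$. Let $n(p)\in\{0,1,2,\infty\}$ be the order of $f(0,0,\zeta)$ at $\zeta=0$. This is the intersection multiplicity at $p$ of $B$ with the fibre of $\pi$.

**Lemma 1.** *Let $v$ be a divisorial valuation whose centre contains $p\in W^\circ$. Then $\beta(v)>0$ in each of the following cases:*

1. *$v(B)=0$;*
2. *$n(p)=1$;*
3. *$n(p)=2$ and $v(B)\le\frac23A(v)$.*

*Proof.* Order the monomials $\xi^i\eta^j\zeta^k$ lexicographically by $(i,j,k)$. The span of $l+1$ consecutive powers of $1+\zeta$ has vanishing orders $0,1,\dots,l$ at $\zeta=0$. So, by (2), the lowest monomials of the nonzero elements of $R_m$ correspond to the lattice points of $mP$, where
$$P=\{(i,j,k)\in\mathbb R^3_{\ge0}:\ \max(i,1)+\max(j,1)+k\le3\}.$$

The means of $i$ and $j$ over these lattice points are the mean exponents of $x_2$ and $y_2$ in the monomials of $R_m$. By symmetry, all four variables have mean exponent $3m/4$.

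Write $m\kappa_m$ for the mean of $k$. The slice of $P$ at height $k\in[0,1]$ is a square with one corner removed, of area $\rho(k)=(2-k)^2-\frac12(1-k)^2$. Hence
$$\lim\kappa_m=\frac{\int_0^1k\rho(k)\,dk}{\int_0^1\rho(k)\,dk}=\frac{7/8}{13/6}=\frac{21}{52}.$$

By (F3), choose a basis of $R_m$ compatible with both $v$ and the filtration by lowest monomial. Let $D$ be its basis type divisor, so that $v(D)=S_m(v)$. In case 1 put $c=0$. In cases 2 and 3 put $n=n(p)$ and $c=(1-\frac43\kappa_m)/n$, which is positive for $m\gg0$. In these two cases the lowest monomial of $f$ is $\zeta^n$.

Rescaling $(\xi,\eta,\zeta)$ with weights $w_1\gg w_2\gg w_3>0$ degenerates $f$ and each basis element to its lowest monomial. It therefore degenerates $\frac43D+cB$ to a sum of coordinate planes with coefficients at most $1$. By (F4), applied to the total space of this degeneration, $(W,\frac43D+cB)$ is lc near $p$. Thus
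$$A(v)\ge\tfrac43S_m(v)+c\,v(B).$$

Let $m\to\infty$. In case 1 we get $\beta(v)\ge\frac14A(v)>0$. In the other cases we get
$$\beta(v)\ \ge\ \frac14A(v)-\Big(\frac12-\frac9{26n}\Big)v(B).$$
If $n=1$, then $B$ is smooth at $p$, so $v(B)\le A(v)$, and we conclude from $\frac14>\frac2{13}$. In case 3 we conclude from $\frac14>\frac{17}{52}\cdot\frac23$. $\square$

The second count is needed only for two special forms $q$. Put $d=x_1y_2-x_2y_1$. Let $T\subset W$ be the strict transform of the smooth quadric $\{d=0\}$. It contains the line $\ell=\{\mathbf x=\mathbf y\}\subset W^\circ$.

**Lemma 2.** *We have $S(\operatorname{ord}_T)<\frac12$ and $S(\operatorname{ord}_\ell)<1$.*

*Proof.* Write a nonzero $g\in R_m$ as $d^kg'$ with $d\nmid g'$. Let $j$ be the order of $g'(\mathbf x,\tau\mathbf x)$ at $\tau=1$. Then $\operatorname{ord}_Tg=k$. Restricting $g'$ to $T$ cannot decrease its order along $\ell$, so $\operatorname{ord}_\ell g\le k+j$.

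The forms $g'$ with $d^kg'\in R_m$ are those of degree $3m-2k$ whose monomials have degree at least $m-k$ in each of $\mathbf x$ and $\mathbf y$. Their restrictions to $\mathbf y=\tau\mathbf x$ form the tensor product of $\mathbb C[\mathbf x]_{3m-2k}$ with the span of $\min(m,3m-2k)+1$ consecutive powers of $\tau$. So the lexicographic filtration of $R_m$ by $(k,j)$ has graded pieces of dimension $3m-2k+1$, indexed by
$$0\le k\le 3m/2,\qquad 0\le j\le\min(m,3m-2k).$$
Since $\dim R_m\sim\frac{13}6m^3$, we obtain
$$S(\operatorname{ord}_T)=\frac6{13}\int_0^{3/2}k(3-2k)\min(1,3-2k)\,dk=\frac6{13}\Big(\frac56+\frac3{16}\Big)=\frac{49}{104}.$$

For each $k$, the mean of $j$ is at most $m/2$. A basis compatible with both this filtration and $\operatorname{ord}_\ell$ therefore gives $S(\operatorname{ord}_\ell)\le\frac{49}{104}+\frac12<1$. $\square$

## 4. K-polystability

We use adjunction in the following standard form. Let $Y$ be a weighted blow-up of an open subset of $W$, with exceptional divisor $F$. A subscript $Y$ denotes strict transform. We write $A(F)$, $S(F)$, $\beta(F)$ for the invariants of $\operatorname{ord}_F$.

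**Lemma 3.** *Suppose that the centre of $v$ on $Y$ is a curve $\Gamma\subset F$, at whose generic point $Y$ and $F$ are smooth. Suppose also that*
$$\operatorname{mult}_\Gamma\big((\tfrac12B_Y+D_Y)|_F\big)\le1$$
*for every $m$-basis type divisor $D$ with $m\gg0$. Then $\beta(v)\ge v(F)\,\beta(F)$.*

*Proof.* Put $\Theta=\frac12B+D$. By (F4), $A_Y(v)\ge v(F)+v(\Theta_Y)$. We also have
$$A(v)=A_Y(v)+(A(F)-1)\,v(F),\qquad v(\Theta)=v(\Theta_Y)+\operatorname{ord}_F(\Theta)\,v(F).$$
Therefore $A(v)-v(\Theta)\ge v(F)\big(A(F)-\operatorname{ord}_F\Theta\big)$. Choose $D$ with $v(D)=S_m(v)$, use $\operatorname{ord}_FD\le S_m(F)$, and let $m\to\infty$. $\square$

**Proposition 4.** *For every $q$ as in (1), the threefold $X_q$ is K-polystable.*

*Proof.* The form $q$ is invariant under the group $G_0\cong(\mathbb Z/2)^2$ generated by
$$\sigma\colon\mathbf x\leftrightarrow\mathbf y,\qquad \iota\colon(x_2,y_2)\mapsto(-x_2,-y_2).$$
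This group acts on the four coordinates $x_i\pm y_i$ by distinct characters. Its fixed points in $\mathbb P^3$ are therefore the four corresponding coordinate points. Since $q$ is diagonal in these coordinates, *a $G_0$-fixed point on $\{q=0\}$ is a singular point of that quadric.*

We take $G=G_0$, except in two cases.

- If $q$ has rank $2$, rescaling the variables gives $q=(x_1-y_1)^2+(x_2-y_2)^2$. Let $G\supset G_0$ be generated by $\sigma$ and by $\mathrm O_2$ acting simultaneously on $\mathbf x$ and $\mathbf y$.
- If $a_1=a_2=0$, a linear change of $\mathbf y$ gives $q=d$. Let $G$ be generated by $\sigma$, the scalings of $\mathbf y$, and $\mathrm{GL}_2$ acting simultaneously on $\mathbf x$ and $\mathbf y$.

In every case $G$ is reductive and preserves $B$. By (F1) and (F2), it suffices to prove $\beta(v)>0$ for each $G$-invariant divisorial valuation $v$.

Let $Z\subset W$ be the centre of $v$. It is irreducible and $G$-invariant. It meets $W^\circ$, because $\sigma$ exchanges the disjoint divisors $E_1$ and $E_2$. By Lemma 1(1), we may assume that $Z\subset B$.

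**Step 1: the case $q=d$.** Here $B\cap W^\circ=T\cap W^\circ$ is a single $G$-orbit. So $Z=T$, and $v$ is a multiple of $\operatorname{ord}_T$. Lemma 2 gives $\beta(\operatorname{ord}_T)=\frac12-S(\operatorname{ord}_T)>0$.

From now on $(a_1,a_2)\ne(0,0)$.

**Step 2: the case where $q$ has rank $2$ and $Z\subset\ell$.** The quadric is a pair of planes meeting along $\ell$. The group $\mathrm O_2$ fixes no point of $\ell$, so $Z=\ell$.

Let $Y$ be the blow-up of $\ell$. By Lemma 2, $\beta(F)=2-1-S(\operatorname{ord}_\ell)>0$. So we may assume that the centre of $v$ on $Y$ is a curve $\Gamma\subset F$ dominating $\ell$.

The two components of $B_Y$ are disjoint and are exchanged by $\iota$, so $\Gamma\not\subset B_Y$. For an $m$-basis type divisor $D$ with $m\gg0$, the degree of $D_Y|_F$ on a fibre of $F\to\ell$ is
$$\operatorname{ord}_\ell D\le S_m(\operatorname{ord}_\ell)<1.$$
Its multiplicity along $\Gamma$ is therefore less than $1$, and Lemma 3 gives $\beta(v)>0$.

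**Step 3: local form in the remaining cases.** The quadric meets each blown-up line in finitely many points, so $B$ contains only finitely many fibres of $\pi$. None of these contains $Z$. Indeed, such a fibre would be $G_0$-invariant, hence equal to $\{x_1=y_1=0\}$ or $\{x_2=y_2=0\}$, and $q$ vanishes identically on neither line.

Thus $n(p)\in\{1,2\}$ at a general point $p\in Z$. By Lemma 1(2), we may assume that $n(p)=2$.

In the coordinates of §3, the coefficient of $\zeta^2$ in $f$ is then a unit. Completing the square, we give $B$ the equation $\zeta^2=h(\xi,\eta)$. Property (3) survives this substitution, and also any change of local coordinates on the base. There are two possibilities.

**(a)** *$B$ is smooth at $p$.* We may take $h=\xi$. Near $p$, the locus where $n=2$ is the curve $\{\xi=\zeta=0\}$, and it contains $Z$. Since $Z$ cannot be a fixed point, it equals this curve near $p$. Let $Y$ be the weighted blow-up of the curve, with weights $(2,1)$ on $(\xi,\zeta)$. Then $C=F\cap B_Y=\{\zeta^2=\xi\}$ is a section of $F\to Z$ lying in the smooth locus of $Y$.

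**(b)** *$B$ is singular at $p$.* By Step 2, we may assume that $q$ has rank $3$ and that $Z=\{p\}$ is the vertex. Let $Y$ be the blow-up of $p$. Then $C=F\cap B_Y$ is a smooth conic in $F\cong\mathbb P^2$. Its equation is diagonal in three coordinates on which $G_0$ acts by distinct characters, so $G_0$ fixes no point of $C$.

**Step 4: conclusion in cases (a) and (b).** In both cases $A(F)=3$ and $\operatorname{ord}_FB=2$. Hence $\beta(F)>0$ by Lemma 1(3). Let $\Gamma\subset F$ be the centre of $v$ on $Y$.

Suppose that $\Gamma\not\subset B_Y$. Since $(Y,F)$ is locally toric, it is lc. Therefore
$$v(B)=2v(F),\qquad A(v)=A_Y(v)+2v(F)\ge3v(F),$$
and Lemma 1(3) gives $\beta(v)>0$.

Suppose that $\Gamma\subset B_Y$. Then $\Gamma=C$: in (a) because $\Gamma$ dominates $Z$, and in (b) because $\Gamma$ is $G_0$-invariant. For nonzero $g\in R_m$, the divisor $\operatorname{div}(g)_Y|_F$ is cut out by the weighted initial form of $g$. By (3), this form has degree at most $m$ in $\zeta$. The equation of $C$ has degree $2$ in $\zeta$, so it divides the initial form at most $m/2$ times. Hence every basis type divisor $D$ satisfies
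$$\operatorname{mult}_C\big((\tfrac12B_Y+D_Y)|_F\big)\le\tfrac12+\tfrac12=1.$$
Lemma 3 gives $\beta(v)>0$. $\square$

## 5. Proof of the Theorem

Let $U$ be the irreducible open set of quadratic forms $q$ for which the quadric $\{w^2+q=0\}$ and its sections by the planes $\{\mathbf x=0\}$ and $\{\mathbf y=0\}$ are smooth. For $q\in U$, the threefold $X_q$ is the blow-up of the quadric along these two conics.

Every smooth member of family 3.10 arises in this way. Indeed, the planes of two disjoint conics on a smooth quadric $Q$ meet in a linear space disjoint from $Q$, hence in one point outside $Q$. Take these planes to be $\{\mathbf x=0\}$ and $\{\mathbf y=0\}$, and complete the square in $w$.

A general form (1) lies in $U$. So, by Proposition 4, every threefold in the Theorem is a K-polystable limit.

For the converse, apply (F5) and Proposition 4 to the families (1) over the four standard charts of $\mathbb P^1\times\mathbb P^1$. The resulting maps agree on overlaps and define a morphism
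$$\varphi\colon\mathbb P^1\times\mathbb P^1\to M.$$
Its image $N$ is closed, and the points of $N$ are the threefolds in the Theorem.

Every $q\in U$ is equivalent under $\mathrm{GL}_2\times\mathrm{GL}_2$ to a form
$$xy+zt+c_1xz+c_2yt+c_3xt+c_4yz.$$
If all $c_i$ are nonzero, a substitution $(x,y,z,t)\mapsto(\lambda x,\lambda^{-1}y,\mu z,\mu^{-1}t)$ makes $c_1=c_2$ and $c_3=c_4$. This is the form $(\beth)$. So a dense subset of $U$ consists of forms with $X_q$ of type $(\beth)$. Since $N$ is closed, the whole K-semistable locus of $U$ maps into $N$.

Now let $X_0$ be a K-polystable limit. By (F5), the nearby smooth fibres are K-semistable, so their moduli points lie in $N$. Hence $[X_0]\in N$, and $X_0$ is one of the listed threefolds. $\blacksquare$

## 6. Complement

Section 6 of [CT] also states that *$N$ is a connected component of $M$, isomorphic to $\mathbb P^2$.* This is not part of the Theorem and was not used above. We include a proof along similar lines.

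Each $X=X_q$ is a divisor in the smooth toric fourfold $V=\{u_1x=v_1y,\ u_2z=v_2t\}$, and both $-K_V$ and $-K_V-X$ are ample. Since $T_V\cong\Omega_V^3(-K_V)$, Bott vanishing gives $H^1(T_V)=H^2(T_V(-X))=0$. Hence $H^1(T_V|_X)=0$. As $H^1(\mathcal O_V)=0$, the K-semistable locus of the linear system $|X|$ maps smoothly to the K-moduli stack [Se, Proposition 3.2.9].

Its image is a smooth open substack. By irreducibility it lies over $N$. It contains all the closed points over $N$, so it is the whole preimage of $N$. Hence $N$ is open in $M$ and normal [Al, Theorem 4.16].

The map $\varphi$ is invariant under each sign change $b_i\mapsto-b_i$ and under exchanging the indices. So it factors through the space $\operatorname{Sym}^2\mathbb P^1=\mathbb P^2$ of unordered pairs $\{(b_1/a_1)^2,(b_2/a_2)^2\}$.

For $q\in U$, the nef cone of $X_q$ is spanned by the three hyperplane classes, of which only the one from $\mathbb P^4$ is big. So $X_q$ determines the quadric and the two conics, and hence determines $q$ up to $\mathrm{GL}_2\times\mathrm{GL}_2$ and $\sigma$. If the Gram matrix of $q$ has $2\times2$ blocks $Q_{ij}$, the pair above is the spectrum of $Q_{11}^{-1}Q_{12}Q_{22}^{-1}Q_{21}$, which these operations preserve.

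Thus $\mathbb P^2\to N$ is birational. It is finite, being a nonconstant morphism from $\mathbb P^2$. Since $N$ is normal, it is an isomorphism. $\square$
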